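\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dP}{\mathrm{dP}_6}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}

\title{A sharp bound on the Picard number of a Gorenstein toric Fano contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A germ of a Gorenstein toric Fano contraction with $m$-dimensional central fibre has Picard number $\rho\leq 2m$, and its pseudo-index $\iota$ satisfies $\rho(\iota-1)\leq m$. Both bounds are sharp, and neither involves the dimension of the total space. When the total space is smooth we determine the cases of equality.
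\end{abstract}

\section{Introduction}

Fix a lattice $N$ of rank $d$ with dual lattice $M$, and write $N_\R$ and $M_\R$ for the corresponding real vector spaces. By a \emph{reflexive polyhedron} we mean a set
$$
\Delta=\{x\in M_\R\ |\ \pair{x}{v}\geq -1\ \ \forall v\in V\},
$$
where $V\subset N$ is finite and spans $N_\R$, every inequality defines a facet, and every vertex of $\Delta$ lies in $M$. We allow $\Delta$ to be unbounded. Its recession cone is
$$
C=\{x\in M_\R\ |\ \pair{x}{v}\geq 0\ \ \forall v\in V\}.
$$

The normal fan of $\Delta$ defines a $d$-dimensional toric variety $X$ on which $-K_X$ is Cartier and ample. There is a projective morphism with connected fibres
$$
\pi:X\to Y=\mathrm{Spec}\,\C[C\cap M],
$$
and $Y$ has a unique torus-fixed point (\cite{cls} chapter 7). We call $\pi$ a \emph{Gorenstein toric Fano contraction}. These morphisms are the local models for all projective toric morphisms with connected fibres whose source has a relatively ample, Cartier anticanonical divisor. Indeed, near any fibre such a morphism is the product of some $\pi$ with the identity of a torus.

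The \emph{central fibre} of $\pi$ is the fibre over the fixed point. It is the union of the orbits that correspond to bounded faces of $\Delta$. We shall compare three numbers.
\begin{itemize}
\item $m$ is the dimension of the central fibre, that is, the largest dimension of a bounded face of $\Delta$.
\item $\rho$ is the rank of $\mathrm{Pic}\,X$, which is the relative Picard number of $\pi$.
\item $\iota$ is the \emph{pseudo-index}, the least anticanonical degree of a contracted curve. It is the least lattice length of a bounded edge of $\Delta$.
\end{itemize}
If $m=0$ then $\pi$ is an isomorphism, so we always assume $m\geq 1$.

When $\Delta$ is bounded, $X$ is a toric Fano variety and $m=d$. For smooth $X$ the inequality $\rho\leq 2d$ was conjectured by Batyrev, and $\rho(\iota-1)\leq d$ is the generalized Mukai conjecture (\cite{bcdd}). Casagrande proved both for $\mathbb{Q}$-factorial Gorenstein toric Fano varieties (\cite{casagrande} theorem 1). Fujita extended the second to toric log Fano pairs (\cite{fujita}), and He and Nill recently proved the first without $\mathbb{Q}$-factoriality (\cite{henill}).

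When $\Delta$ is unbounded these theorems do not apply, since $X$ is not complete and the central fibre may be reducible. Fibres of dimension one and two of extremal contractions of smooth varieties have been studied in detail (\cite{ando}, \cite{aw}). For a single extremal ray one also has the inequality of Ionescu and Wi\'sniewski (\cite{ionescu}, \cite{wisniewski}). We know of no published version of the two bounds on $\rho$ for fibres. Our main result is that both hold, with the dimension of the fibre in place of $d$.

\begin{thm}
\label{main}
Every Gorenstein toric Fano contraction satisfies
$$
\rho\leq 2m\qquad\textnormal{and}\qquad \rho(\iota-1)\leq m.
$$
\end{thm}

We do not assume that $X$ is $\mathbb{Q}$-factorial, and the proof does not use the bounded case. In particular it contains a proof of the inequality of He and Nill.

Let $\dP$ be the del Pezzo surface of degree 6, and let $B$ be the blow-up of $\PP^1\times\A^1$ at a fixed point. The numbers $m$ and $\rho$ are additive in products, so the table shows that both bounds are attained for every $m$.
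\begin{center}
\begin{tabular}{|c|ccc|}
\hline
$\pi$ & $\dP\to$ point & $B\to\A^1$ & $\PP^k\to$ point\\
\hline
$m$ & 2 & 1 & $k$\\
$\rho$ & 4 & 2 & 1\\
$\iota$ & 1 & 1 & $k+1$\\
\hline
\end{tabular}
\end{center}

More can be said when $X$ is smooth. We say that $X$ has an \emph{affine factor} if $X\cong X'\times\A^1$ as a toric variety. Removing such a factor changes none of $m$, $\rho$ and $\iota$.

\begin{thm}
\label{smooth}
Let $\pi:X\to Y$ be a toric Fano contraction, where $X$ is smooth of dimension $d$ and has no affine factor.
\begin{enumerate}
\item $d+\rho(\iota-1)\leq 2m$.
\item For each $m$ there are only finitely many such $X$ up to isomorphism.
\item $\rho(\iota-1)=m$ if and only if $X\cong(\PP^{\iota-1})^\rho$.
\item $\rho=2m$ if and only if $X$ is a product of copies of $\dP$ and $B$.
\end{enumerate}
\end{thm}

For $\rho=1$ the first statement is a case of the Ionescu--Wi\'sniewski inequality, and for $m=d$ it is the generalized Mukai inequality. If $X$ is not complete then $m\leq d-1$, and the two theorems give the following.

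\begin{cor}
\label{noncompact}
If $X$ is not complete, then $\rho\leq 2d-2$. For smooth $X$ equality holds exactly for $\dP^{(d-1)/2}\times\A^1$ when $d$ is odd, and for $\dP^{(d-2)/2}\times B$ when $d$ is even.
\end{cor}

Complete toric shrinking K\"ahler--Ricci solitons live on smooth varieties of this kind (\cite{cifarelli}), so the corollary bounds their second Betti number. The surface $B$ carries the soliton found in \cite{bccd}.

We do not classify the singular contractions with $\rho=2m$. They need not be products, as an example at the end of the paper shows.

Casagrande's argument takes place at a vertex of $\Delta$ where the sum of the lattice distances to all facets is smallest. Dually this is a \emph{special facet} in the terminology of \O bro (\cite{obro1}). We minimize over the vertex and over a set of $d+\rho$ facets at the same time. We then perturb the origin in two opposite directions and move it against the recession cone. This produces two bounded faces through the chosen vertex, whose dimensions add up to at least $\rho$.

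Section \ref{notation} contains notation and some elementary facts. Special pairs are introduced in section \ref{special}, and section \ref{faces} shows how to find large bounded faces. Theorems \ref{main} and \ref{smooth} are proved in section \ref{proofs}.

\section{Notation and basic results}
\label{notation}

\emph{In the rest of the paper $\Delta$ is a reflexive polyhedron with $m\geq 1$, and $V$ and $C$ are as in the introduction.}

\subsection{The cone at a vertex}

For $v\in V$ put
$$
\ell_v(x):=1+\pair{x}{v}.
$$
This function is non-negative on $\Delta$ and takes integer values at the vertices. For a vertex $u$ of $\Delta$ let
$$
V_u:=\{v\in V\ |\ \ell_v(u)=0\},\qquad T_u:=\{x\in M_\R\ |\ \pair{x}{v}\geq 0\ \ \forall v\in V_u\}.
$$
The cone $T_u$ is pointed and $d$-dimensional. It contains $C$, and $\Delta\subset u+T_u$. Let $\E_u\subset M$ be the set of primitive generators of its extreme rays. These are the directions of the edges of $\Delta$ at $u$.

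A face $G$ of $T_u$ corresponds to the face $\Delta\cap(u+G)$ of $\Delta$, which has the same dimension and has recession cone $G\cap C$. We call $G$ \emph{finite} if $G\cap C=\{0\}$. Thus
\begin{equation}
\label{finite}
\dim G\leq m\qquad\textnormal{for every finite face $G$ of $T_u$.}
\end{equation}

For $v\in V\setminus V_u$ we write
$$
D_u(v):=\{w\in\E_u\ |\ \pair{w}{v}<0\}
$$
for the set of edge directions along which $\ell_v$ decreases. The next lemma is standard for polytopes; compare \cite{debarre} section 2.3, \cite{nill} and \cite{casagrande}.

\begin{lem}
\label{edge}
Let $u$ be a vertex of $\Delta$ and $v\in V\setminus V_u$. Then $D_u(v)$ is non-empty and $\ell_v(u)\geq\iota$.

If $\ell_v(u)=1$ and $w\in D_u(v)$, then $\pair{w}{v}=-1$, the point $u+w$ is a vertex adjacent to $u$, and $v\in V_{u+w}$.
\end{lem}
\begin{proof}
The function $\ell_v$ is positive at $u$ and vanishes somewhere on $\Delta\subset u+T_u$. So there is some $w\in D_u(v)$. For any such $w$ the edge in direction $w$ is bounded, because $\ell_v\geq 0$ on $\Delta$. It ends at a vertex $u+kw$, where $k\geq\iota\geq 1$ is an integer. Since $\pair{w}{v}$ is a negative integer,
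$$
0\leq\ell_v(u+kw)=\ell_v(u)+k\pair{w}{v}\leq\ell_v(u)-k.
$$
This gives $\ell_v(u)\geq\iota$. If $\ell_v(u)=1$, then $k=1$ and both inequalities are equalities.
\end{proof}

\subsection{Frames}

Let $\D$ be the space of functions $a:V\to\R$ with the following property: for every vertex $u$ there is an $a_u\in M_\R$ such that $a(v)=\pair{a_u}{v}$ for all $v\in V_u$. This is the space of torus-invariant Cartier divisors on $X$ with real coefficients. It contains $M_\R$, and the quotient is $\mathrm{Pic}\,X\otimes\R$ (\cite{cls} section 4.2). Hence
$$
\dim\D=d+\rho.
$$
For $v\in V$ let $\hat v\in\D^*$ be evaluation at $v$. These elements span $\D^*$. We call a subset $S\subset V$ a \emph{frame} if the elements $\hat v$, $v\in S$, form a basis of $\D^*$. Every frame has $d+\rho$ elements. If $\Delta$ is simple, then $V$ is the only frame.

\begin{lem}
\label{frame}
For every vertex $u$ there is an injective linear map $N_\R\to\D^*$ that sends each $v\in V_u$ to $\hat v$. If $L_u$ denotes its image, then $\dim(L_u+L_{u'})\leq d+1$ for adjacent vertices $u$ and $u'$.
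\end{lem}
\begin{proof}
As $V_u$ spans $N_\R$, the element $a_u$ is unique and depends linearly on $a$. Send $y\in N_\R$ to the functional $a\mapsto\pair{a_u}{y}$. This map is injective because $\D$ contains $M_\R$.

If $u$ and $u'$ are adjacent, then $V_u\cap V_{u'}$ spans a hyperplane in $N_\R$. So $\dim(L_u\cap L_{u'})\geq d-1$.
\end{proof}

\section{Special pairs}
\label{special}

Consider all pairs $(S,u)$ consisting of a frame $S$ and a vertex $u$. We call such a pair \emph{special} if it minimizes
$$
\sum_{v\in S}\ell_v(u).
$$
Special pairs exist, as there are only finitely many pairs. If $\Delta$ is a simple polytope, then $(V,u)$ is special exactly when the facet of the dual polytope corresponding to $u$ is special in the sense of \cite{obro1}.

\emph{From here on we fix a special pair $(S,u)$, and we write $T$, $\E$ and $D(v)$ for $T_u$, $\E_u$ and $D_u(v)$.}

Put
$$
R:=S\setminus V_u,\qquad R_1:=\{v\in R\ |\ \ell_v(u)=1\},
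$$
$$
\psi:=\sum_{v\in R}v,\qquad \delta:=\sum_{v\in R}(\ell_v(u)-1).
$$
Let $p:=-u$ be the vector from $u$ to the origin. Then
\begin{equation}
\label{p}
\pair{p}{v}=1-\ell_v(u)\quad\textnormal{for all }v\in V,\qquad\textnormal{and so}\qquad\pair{p}{\psi}=-\delta.
\end{equation}
In particular $\pair{p}{v}=1$ for $v\in V_u$, so $p$ lies in the interior of $T$.

\begin{lem}
\label{pairlemma}
The special pair has the following properties.
\begin{enumerate}
\item $|R|=\rho$.
\item The sets $D(v)$, $v\in R_1$, are pairwise disjoint.
\item If $w\in\E$, $z\in V_u$ and $\pair{w}{z}>0$, then $-\pair{w}{\psi}\leq\pair{w}{z}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By lemma \ref{frame} the set $S\cap V_u$ is linearly independent in $N_\R$. Suppose some $z\in V_u$ lies outside its span. Then the expansion of $\hat z$ in the basis given by $S$ involves $\hat v$ for some $v\in R$. Replacing $v$ by $z$ gives a frame with a smaller sum at $u$, which is impossible. So $S\cap V_u$ is a basis of $N_\R$, and $|R|=|S|-d=\rho$.

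2. Suppose that $w\in D(v)\cap D(v')$ for distinct $v,v'\in R_1$. By lemma \ref{edge} both $v$ and $v'$ belong to $V_{u+w}$. Then $L_u+L_{u+w}$ contains the $d+2$ linearly independent elements coming from $(S\cap V_u)\cup\{v,v'\}$. This contradicts lemma \ref{frame}.

3. The vector $w$ spans an extreme ray of $T$, so there are $d-1$ linearly independent elements of $V_u$ that vanish on $w$. Together with $z$ they form a basis $Z\subset V_u$ of $N_\R$. Both $Z$ and $S\cap V_u$ give bases of $L_u$. Hence $Z\cup R$ is a frame, and $(Z\cup R,u)$ is again a special pair.

The affine function $\sum_{v\in Z\cup R}\ell_v$ is bounded below on $\Delta$, so it attains its minimum at a vertex, and therefore at $u$. Its derivative in the direction $w$ is thus non-negative. This derivative is $\pair{w}{z}+\pair{w}{\psi}$.
\end{proof}

Every $v\in R\setminus R_1$ contributes at least 1 to $\delta$. By lemma \ref{edge} every $v\in R$ contributes at least $\iota-1$. Since $|R|=\rho$, we obtain
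\begin{equation}
\label{rho}
\rho\leq|R_1|+\delta\qquad\textnormal{and}\qquad\rho(\iota-1)\leq\delta.
\end{equation}

\section{Large bounded faces}
\label{faces}

The first two lemmas of this section produce finite faces of $T$. The last two bound the dimension of a face from below.

\emph{In this section $h$ is a fixed linear form on $M_\R$ that is positive on $T\setminus\{0\}$.}

\begin{lem}
\label{retract}
For every $x\in T$ there is a $c\in C$ such that $x-c$ lies in a finite face of $T$.
\end{lem}
\begin{proof}
The set $\{c\in C\ |\ x-c\in T\}$ contains 0. It is compact, because it is a closed subset of $T$ on which $h\leq h(x)$. Choose $c$ in this set with $h(c)$ maximal. Let $G$ be the face of $T$ that contains $x-c$ in its relative interior.

If $c'\in G\cap C$ were non-zero, then $x-c-\varepsilon c'$ would lie in $G$ for small $\varepsilon>0$. This contradicts the choice of $c$.
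\end{proof}

Note that subtracting an element of $C$ does not increase the pairing with any $v\in V$.

\begin{lem}
\label{extend}
Let $q$ be a point in a finite face of $T$, let $x\in T$, and let $A\subset V$. Suppose that $\pair{q}{v}\leq 0$ and $\pair{x}{v}<0$ for all $v\in A$.

Then some finite face of $T$ contains both $q$ and a point $x'$ with $\pair{x'}{v}<0$ for all $v\in A$.
\end{lem}
\begin{proof}
For each integer $n\geq 1$, lemma \ref{retract} gives a $c_n\in C$ such that
$$
x_n:=q+\tfrac{1}{n}x-c_n
$$
lies in a finite face of $T$. We have $\pair{x_n}{v}<0$ for all $v\in A$.

Let $G_0$ be a finite face containing $q$. Choose a linear form $g$ that is non-negative on $T$ and whose zero set in $T$ is $G_0$. Then $g$ is positive on $C\setminus\{0\}$. From $g(x_n)\geq 0$ we get $g(c_n)\leq g(x)/n$. Hence $c_n\to 0$ and $x_n\to q$.

Since $T$ has finitely many faces, some finite face contains infinitely many of the $x_n$. This face is closed, so it also contains $q$.
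\end{proof}

\begin{lem}
\label{classes}
Let $A\subset R_1$, and let $G$ be a face of $T$ containing a point $x'$ with $\pair{x'}{v}<0$ for all $v\in A$. Then $G$ has a face $H$ such that
$$
\dim H\geq|A|\qquad\textnormal{and}\qquad \E\cap H\subset\bigcup_{v\in A}D(v).
$$
\end{lem}
\begin{proof}
For $A=\emptyset$ take $H=\{0\}$. Otherwise the polyhedron
$$
\{y\in G\ |\ \pair{y}{v}\leq -1\ \ \forall v\in A\}
$$
contains a multiple of $x'$. Let $y$ be a point of it where $h$ is minimal, and let $H$ be the face of $G$ that contains $y$ in its relative interior.

Suppose that $w\in\E\cap H$ lies in none of the sets $D(v)$, $v\in A$. Then $\pair{w}{v}\geq 0$ for all $v\in A$. So $y-\varepsilon w$ lies in the polyhedron for small $\varepsilon>0$, contrary to the choice of $y$. This proves the inclusion.

We can therefore write $y=\sum_{v\in A}y_v$, where $y_v$ is a non-negative combination of elements of $D(v)\cap H$. Consider the square matrix with entries
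$$
a_{vv'}:=\pair{y_{v'}}{v},\qquad v,v'\in A.
$$
By lemma \ref{pairlemma}(2) its off-diagonal entries are non-negative. Its row sums are $\pair{y}{v}<0$. So the matrix is strictly diagonally dominant, and hence invertible. It follows that the vectors $y_v\in H$ are linearly independent.
\end{proof}

\begin{lem}
\label{mass}
Let $q=\sum_{w\in\E}\lambda_w w$ with all $\lambda_w\geq 0$, and suppose that $\pair{q}{z}\leq 1$ for all $z\in V_u$. Put
$$
\mu(w):=\lambda_w\max\{0,-\pair{w}{\psi}\}.
$$
If $H\subset G$ are faces of $T$ and $q\in G$, then
$$
\sum_{w\in\E\setminus H}\mu(w)\leq\dim G-\dim H.
$$
\end{lem}
\begin{proof}
If a face $G'$ of $T$ strictly contains $H$, then some $z\in V_u$ vanishes on $H$ but not on $G'$. The face $G'\cap z^\perp$ still contains $H$ and has smaller dimension than $G'$. Starting from $G$ and repeating this step, we find $z_1,\ldots,z_k\in V_u$ with
$$
H=G\cap z_1^\perp\cap\ldots\cap z_k^\perp,\qquad k\leq\dim G-\dim H.
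$$
Let $w\in\E\setminus H$ with $\lambda_w>0$. As $G$ is a face containing $q$, it contains $w$. So $\pair{w}{z_i}>0$ for some $i$, and lemma \ref{pairlemma}(3) gives $\mu(w)\leq\lambda_w\pair{w}{z_i}$. All pairings between $\E$ and $V_u$ are non-negative, and therefore
$$
\sum_{w\in\E\setminus H}\mu(w)\leq\sum_{i=1}^k\sum_{w\in\E}\lambda_w\pair{w}{z_i}=\sum_{i=1}^k\pair{q}{z_i}\leq k.
$$
\end{proof}

\section{Proof of the main results}
\label{proofs}

\subsection{The general case}

We prove theorem \ref{main}. By (\ref{rho}) it is enough to show that
\begin{equation}
\label{goal}
\delta\leq m\qquad\textnormal{and}\qquad|R_1|+\delta\leq 2m.
\end{equation}

Apply lemma \ref{retract} to $p$. This gives a point $q=p-c$, with $c\in C$, in a finite face $G_0$ of $T$. By (\ref{p}) we have
$$
\pair{q}{z}\leq 1\ \ (z\in V_u),\qquad\pair{q}{v}\leq 0\ \ (v\in R_1),\qquad\pair{q}{\psi}\leq-\delta.
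$$
Write $q=\sum_{w\in\E}\lambda_w w$ with all $\lambda_w\geq 0$, and define $\mu$ as in lemma \ref{mass}. Then
\begin{equation}
\label{total}
\delta\leq-\pair{q}{\psi}\leq\sum_{w\in\E}\mu(w).
\end{equation}
Lemma \ref{mass} with $G=G_0$ and $H=\{0\}$ bounds the last sum by $\dim G_0\leq m$. This is the first inequality of (\ref{goal}).

For the second, recall that $p$ is an interior point of $T$. So we can choose $y\in M_\R$ such that $p\pm y\in T$ and $\pair{y}{v}\neq 0$ for all $v\in R_1$. Since $p$ vanishes on $R_1$, the two sets
$$
A_\pm:=\{v\in R_1\ |\ \pair{p\pm y}{v}<0\}
$$
form a partition of $R_1$.

By lemma \ref{extend} there are finite faces $G_\pm$, each containing $q$ and a point that is negative on $A_\pm$. Let $H_\pm\subset G_\pm$ be the faces given by lemma \ref{classes}. By lemma \ref{mass} and (\ref{finite}),
$$
\sum_{w\in\E\setminus H_\pm}\mu(w)\leq\dim G_\pm-\dim H_\pm\leq m-|A_\pm|.
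$$
The sets $D(v)$, $v\in R_1$, are pairwise disjoint. Hence no element of $\E$ lies in both $H_+$ and $H_-$, and every $\mu(w)$ occurs in at least one of the two sums. Adding the two inequalities and using (\ref{total}), we get
$$
\delta\leq 2m-|A_+|-|A_-|=2m-|R_1|.
$$
This proves (\ref{goal}), and with it theorem \ref{main}.

\subsection{The smooth case}

\emph{In this subsection $X$ is smooth and has no affine factor.}

We prove theorem \ref{smooth}. Now $V_u=\{e_1,\ldots,e_d\}$ is a basis of $N$, the set $\E=\{w_1,\ldots,w_d\}$ is the dual basis, and $p=w_1+\ldots+w_d$. No point of $\Delta$ lies on more than $d$ facets. The only frame is $V$, so $R=V\setminus V_u$. The coordinates of $v\in R$ in the basis $V_u$ are the integers $\pair{w_i}{v}$, and by (\ref{p}) their sum is $1-\ell_v(u)$.

\begin{description}
\item[Statement 1.] Let $I_-$, $I_0$ and $I_+$ be the sets of indices $i$ for which the integer $\pair{w_i}{\psi}$ is negative, zero and positive, respectively. These integers are at least $-1$ by lemma \ref{pairlemma}(3), and their sum is $-\delta$. Hence
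$$
|I_-|\geq|I_+|+\delta.
$$
If some $w_i$ vanished on all of $R$, then $V\setminus\{e_i\}$ would lie in $w_i^\perp$, and $X$ would have an affine factor. So there is a linear combination $\varphi$ of elements of $R$ with $\pair{w_i}{\varphi}\neq 0$ for all $i$.

For small $\varepsilon>0$ the two vectors $\psi\pm\varepsilon\varphi$ are positive combinations of elements of $R$, so they are non-negative on $C$. For each sign, the $w_i$ with $\pair{w_i}{\psi\pm\varepsilon\varphi}<0$ therefore span a finite face of the simplicial cone $T$. An index in $I_-$ occurs for both signs, and an index in $I_0$ for exactly one. By (\ref{finite}),
\begin{equation}
\label{dim}
2m\geq 2|I_-|+|I_0|\geq|I_-|+|I_0|+|I_+|+\delta=d+\delta.
\end{equation}
The statement now follows from (\ref{rho}).

\item[Statement 2.] We bound coordinates in the basis $V_u$, as \cite{obro2} does for polytopes. By (\ref{dim}) we have $d\leq 2m$, and by (\ref{goal}) we have $\ell_v(u)\leq m+1$ for all $v\in R$. Since $u+w_i\in\Delta$, every coordinate of $v$ is at least $-\ell_v(u)\geq-m-1$. The coordinates have non-positive sum, so they are also bounded above in terms of $m$. Only finitely many sets $V$ can occur.

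\item[Statement 3.] If $\rho(\iota-1)=m$, then statement 1 gives $d\leq m$. So $\Delta$ is bounded, and $X$ is a smooth toric Fano variety with $\rho(\iota-1)=d$. By \cite{casagrande} theorem 1, the only such variety is $(\PP^{\iota-1})^\rho$. The converse is clear.

\item[Statement 4.] Products of copies of $\dP$ and $B$ have $\rho=2m$. Conversely, suppose that $\rho=2m$. The sets $D(v)$, $v\in R_1$, are non-empty and disjoint, so $|R_1|\leq d$. By (\ref{rho}) and (\ref{dim}),
$$
\rho\leq|R_1|+\delta\leq d+\delta\leq 2m.
$$
Equality holds throughout. Thus $|R_1|=d$, and $\ell_v(u)=2$ for every $v\in R\setminus R_1$.

Each $v\in R_1$ now has exactly one negative coordinate, which is $-1$ by lemma \ref{edge}, and its coordinates sum to zero. Hence
$$
R_1=\{v_1,\ldots,v_d\},\qquad v_i=e_{f(i)}-e_i,
$$
for a map $f$ from $\{1,\ldots,d\}$ to itself without fixed points. Each $u+w_i$ is a vertex, and $V_{u+w_i}$ arises from $V_u$ by replacing $e_i$ with $v_i$.

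Next let $v\in R\setminus R_1$. We show that $v=-e_i$ for some $i$, by the argument given for polytopes in \cite{obro1} section 4. Since $v\notin V_{u+w_i}$ for every $i$, all coordinates of $v$ are at least $-1$. Suppose that two of them, with indices $i$ and $j$, equal $-1$. Then $\ell_v(u+w_i)=1$. If $f(i)=j$, then $w_i+w_j$ is an edge direction at $u+w_i$ on which $v$ takes the value $-2$, contrary to lemma \ref{edge}. So $f(i)\neq j$, and by symmetry $f(j)\neq i$.

Now $w_j$ is an edge direction at $u+w_i$. Both $\ell_v$ and $\ell_{v_j}$ equal 1 at this vertex and decrease along $w_j$. By lemma \ref{edge} the point $u+w_i+w_j$ is a vertex lying on $d+1$ facets, a contradiction. So $v$ has at most one negative coordinate. As its coordinates sum to $-1$, we get $v=-e_i$.

In the coordinates $x_i=\ell_{e_i}(x)$ the polyhedron $\Delta$ is therefore given by
$$
0\leq x_i\leq 1+x_{f(i)}\quad(1\leq i\leq d),\qquad x_i\leq 2\quad(i\in J)
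$$
for some set of indices $J$, and $\rho=d+|J|$.

Every $i\in J$ satisfies $f(f(i))=i$. Otherwise the point with $x_i=2$, $x_{f(i)}=1$ and all other coordinates zero would be a point of $\Delta$ on $d+1$ facets.

The connected components of the graph with edges $\{i,f(i)\}$ split $\Delta$ into a product. By theorem \ref{main} and additivity, each factor satisfies $\rho=2m$. So we may assume that the graph is connected. Then $d\geq 2$, the map $f$ has a single cycle, and every index reaches this cycle under iteration of $f$. There are two possibilities.

\begin{description}
\item[$J=\emptyset$.] For $i$ on the cycle, the facet $x_i=0$ is bounded. So $d=\rho=2m\geq 2(d-1)$, and $d=2$. Then $V=\{e_1,e_2,\pm(e_1-e_2)\}$, and $X\cong B$.
\item[$J\neq\emptyset$.] The cycle has length 2 and contains $J$, so $\Delta$ is bounded. Then $d+|J|=2d$, and hence $d=|J|=2$. Thus $V=\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$, and $X\cong\dP$.
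\end{description}
\end{description}

This completes the proof of theorem \ref{smooth}.

For corollary \ref{noncompact}, note that for non-complete $X$ the equality $\rho=2d-2$ means $\rho=2m$ and $m=d-1$. The variety $\dP^a\times B^b\times\A^c$ has $d-m=b+c$, so we must have $b+c=1$.

\subsection{A singular example}

Let $e_0,\ldots,e_m$ be a basis of $N$. Let $V$ consist of the $2m$ vectors $\pm e_1,\ldots,\pm e_m$ and the $2^m$ vectors $e_0\pm e_1\pm\ldots\pm e_m$. In the dual coordinates
$$
\Delta=\{x\ |\ x_0\geq-1+|x_1|+\ldots+|x_m|,\ \ |x_i|\leq 1\ \textnormal{for}\ 1\leq i\leq m\}.
$$
The vertices are lattice points, one over each point of $\{0,\pm1\}^m$. The maximal bounded faces are $2^m$ cubes of dimension $m$.

Every function on $V$ that vanishes on the vectors $e_0\pm e_1\pm\ldots\pm e_m$ is linear on each $V_u$. These functions form a subspace of $\D$ of dimension $2m$ that meets $M_\R$ only in 0. So $\rho\geq 2m$, and theorem \ref{main} gives $\rho=2m=2d-2$. The variety is the fibre product of $m$ copies of $B$ over $\A^1$. For $m\geq 2$ it is not $\mathbb{Q}$-factorial, and it shows that smoothness cannot be dropped from statement 4 of theorem \ref{smooth}.

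\begin{thebibliography}{99}

\bibitem{ando} T. Ando, \emph{On extremal rays of the higher dimensional varieties}, Invent. Math. 81 (1985).

\bibitem{aw} M. Andreatta and J. A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. 7 (1998).

\bibitem{bccd} R. H. Bamler, C. Cifarelli, R. J. Conlon and A. Deruelle, \emph{A new complete two-dimensional shrinking gradient K\"ahler--Ricci soliton}, Geom. Funct. Anal. 34 (2024).

\bibitem{bcdd} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. 78 (2003).

\bibitem{casagrande} C. Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006).

\bibitem{cifarelli} C. Cifarelli, \emph{Uniqueness of shrinking gradient K\"ahler--Ricci solitons on non-compact toric manifolds}, J. London Math. Soc. 106 (2022).

\bibitem{cls} D. A. Cox, J. B. Little and H. K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

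\bibitem{debarre} O. Debarre, \emph{Fano varieties}, in: Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. 12, Springer, 2003.

\bibitem{fujita} K. Fujita, \emph{The generalized Mukai conjecture for toric log Fano pairs}, Eur. J. Math. 5 (2019).

\bibitem{henill} Z. He and B. Nill, \emph{Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$}, arXiv:2611.21074.

\bibitem{ionescu} P. Ionescu, \emph{Generalized adjunction and applications}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem{nill} B. Nill, \emph{Gorenstein toric Fano varieties}, Manuscripta Math. 116 (2005).

\bibitem{obro1} M. \O bro, \emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math. 125 (2008).

\bibitem{obro2} M. \O bro, \emph{An algorithm for the classification of smooth Fano polytopes}, arXiv:0704.0049.

\bibitem{wisniewski} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991).

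\end{thebibliography}

\end{document}
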